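\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{The power threshold for black holes from light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the power needed to make a black hole from light, treating gravity exactly in spherical symmetry and allowing any dissipation that respects stated energy conditions. For ultrarelativistic matter, no horizon forms unless the influx through some sphere exceeds $c^5/(78G)$. Conversely, for fields and real particles, any steady power above $c^5/(16G)$ produces a horizon if the light is focused well enough, however many pairs it creates. Neither bound depends on the size of the black hole.
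\end{abstract}

\maketitle

\noindent\textit{\textbf{Introduction and context.---}} Classically, light can collapse into a black hole, called a \textit{kugelblitz}. \'Alvarez-Dom\'inguez, Garay, Mart\'in-Mart\'inez and Polo-G\'omez~\cite{kugelblitz} argued that Schwinger pair creation obstructs this for radii $R$ between $10^{-29}$ and $10^{8}$~m. They modelled the light as a uniform electric field in flat spacetime, let the pairs stream out, and found that the input power would have to exceed $R\cdot10^{84}$~W/m. Loeb~\cite{Loeb} objected that gravity was missing and that large black holes need only weak fields. The reply~\cite{Reply} maintained that dissipation dominates gravity within that window of radii, and made no claim outside it.

Two later works addressed the question using the hoop conjecture. Blas, Cardoso and Ezquiaga~\cite{Blas} estimated that two colliding beams need a luminosity of about $c^5/(4G)$, without including dissipation. Page~\cite{Page} argued that idealized plane pulses can form black holes of almost any size, because they can be enclosed before they overlap and create pairs. His calculation is done in flat spacetime and leaves aside the transverse cutoff of the pulses.

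Rigorous collapse theorems exist for scalar fields~\cite{Chr91}, gravitational waves~\cite{Chr09} and classical Maxwell fields~\cite{Yu}, but they rely on field equations that contain no pair creation. The closest results for general matter assume that, throughout the evolution, the matter keeps moving inwards~\cite{AKR} or its ingoing flux is nearly conserved~\cite{SIY}. This is the very property that dissipation calls into question.

In this work, we prove a necessary and a sufficient condition on the power. The first extends the practical impossibility found in~\cite{kugelblitz,Reply} to all radii, with gravity included and without a model of the pairs. The second derives the survival of the ingoing flux from the initial data. It establishes Page's conclusion for pulses of finite energy, without the hoop conjecture, and with pair creation allowed everywhere.

\noindent\textit{\textbf{Setup.---}} We set $G=c=1$, so the unit of power is $c^5/G\approx3.6\cdot10^{52}$~W, and use signature $(-,+,+,+)$. Consider a smooth, spherically symmetric solution of Einstein's equations with area radius $r$ and Misner-Sharp mass $m$~\cite{MS}, defined by
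\begin{equation}
F\equiv\nabla^\mu r\nabla_\mu r=1-2m/r .
\end{equation}
We call $2m/r$ the compactness. The source $T_{\mu\nu}$ is the \textit{total} stress-energy tensor of the light and of everything it creates. Where $F>0$, observers at fixed $r$ measure an energy density $\rho$, an outward flux $j$, a radial pressure $p$ and a tangential pressure $q$.

We always assume the radial part of the dominant energy condition,
\begin{equation}\label{DEC}
T_{\mu\nu}a^\mu a'^\nu\geq0
\end{equation}
for all future-directed causal radial vectors $a,a'$. Each result also uses one of the two conditions
\begin{align}
p+2q&\geq w\rho, & 0<w&\leq1, \label{lower}\\
T^\mu{}_\mu&\leq2\eta\bar\rho, & 0\leq\eta&\leq1. \label{upper}
\end{align}
Here $T^\mu{}_\mu=p+2q-\rho$, and $\bar\rho$ is the infimum of the energy density over radially moving observers.

A Maxwell field has $p+2q=\rho$, and particles of speed $\beta$ have $p+2q=\beta^2\rho$. Hence any mixture of electromagnetic fields and real particles obeys Eqs.~\eqref{DEC} and~\eqref{upper} with $\eta=0$, whatever the rates of creation, acceleration, scattering and annihilation. The parameter $\eta$ leaves room for the trace anomaly. Equation~\eqref{lower} says that the mixture stays relativistic. The ultrarelativistic pairs of~\cite{kugelblitz} have $w\approx1$. A thermal plasma of photons and pairs has $w\geq4/11$, since the photons carry at least that fraction of its energy.

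As in~\cite{kugelblitz}, we split the flux through a sphere into what enters and what leaves, $j=f_{\rm out}-f_{\rm in}$, and call $4\pi r^2f_{\rm in}$ the influx. We only need
\begin{equation}\label{split}
f_{\rm in},f_{\rm out}\geq0,\qquad p\leq f_{\rm in}+f_{\rm out}.
\end{equation}
For particles, this holds because their radial velocities obey $\beta_r^2\leq|\beta_r|$. For fields, it holds with the usual wave amplitudes, $f_{\rm out/in}=|\mathbf E_\perp\pm\mathbf B\times\hat{\mathbf r}|^2/4$ in Heaviside-Lorentz units. For any tensor obeying Eq.~\eqref{DEC}, one may take $f_{\rm out/in}=(\rho+p\pm2j)/4$.

\noindent\textit{\textbf{The necessary power.---}} Relativistic matter cannot be stored in a weakly gravitating ball for much longer than a light-crossing time. Appendix~\ref{AppA} proves the following form of this statement.

\noindent\textit{Result 1.---} Assume Eqs.~\eqref{DEC}, \eqref{lower} and~\eqref{split}. Let a ball of radius $R$ be initially empty. Suppose that, up to time $t$, the influx through its surface is at most $P$ and the compactness inside is at most $C<w/(1+w)$. Then
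\begin{equation}\label{R1}
\frac{2m(t,R)}{R}\leq\frac{4(1+\sqrt2)\,P}{w-(1+w)C}.
\end{equation}
In flat spacetime the same bound holds without any symmetry, with $C=0$ and $m$ the energy in the ball.

Before a horizon can form in an initially empty region, some sphere must be the first to reach the compactness $C=w/[2(1+w)]$. Applying Eq.~\eqref{R1} to that sphere shows that its influx must have reached
\begin{equation}\label{Pminus}
P_-=\frac{w^2}{16(1+\sqrt2)(1+w)}\,\frac{c^5}{G}.
\end{equation}
For $w=1$ this is $c^5/(77.3\,G)\approx4.7\cdot10^{50}$~W, and for $w=4/11$ it is $9\cdot10^{49}$~W.

Neither the radius nor the Schwinger limit appears in Eq.~\eqref{Pminus}. It therefore covers the large black holes that~\cite{Reply} left open, and it still holds if the pairs form an opaque plasma instead of escaping. It also justifies the flat spacetime approximation for realistic sources. If no sphere receives more than $10^{41}$~W, the quasar luminosity used in~\cite{kugelblitz}, then for $w=1$ the compactness never reaches $3\cdot10^{-11}$. The radiation bath of~\cite{Loeb} is not a low-power alternative: a uniform isotropic ball of compactness $C$ has influx $\pi R^2\rho=3C/8$, however cold it is.

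\noindent\textit{\textbf{A bound on dissipation.---}} Consider now a pulse converging into a flat region. We specify it on an outgoing light cone on which $F>0$, and which meets the front of the pulse at radius $r_0$. Along this cone, let $v$ be the advanced time, with $v=0$ at the front and $\dd r/\dd v=F/2$. Let $m_0(v)$ be the mass there, so that $m_0'(v)$ is the input power. We follow the portion $0\leq v\leq\tau$, of energy $M=m_0(\tau)<r_0/2$. The quality of the focus is measured on the same cone by
\begin{equation}\label{bdef}
b^2=\frac{4\pi}{M}\int_0^\tau r^4(\rho-p)\,\dd v .
\end{equation}
For nearly radial photons far from the centre, $b$ is the energy-weighted root mean square impact parameter.

We label each later outgoing cone by $u$, where $-u$ is the radius at which it meets the front, and keep $v$ constant along ingoing rays. Then $m_0(v)-m(u,v)$ is the energy that the part of the pulse ahead of $v$ has lost by any mechanism. Fix $0<r_1<r_0$, and define $\Gamma=e^{\tau/(2r_1)}$ and
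\begin{align}
K&=e\,\Gamma^2\Big(\frac{r_0}{r_1}\Big)^{2\eta\Gamma}M\Big(\frac{b^2}{2}+\eta^2\Gamma\tau r_0\Big),\label{Kdef}\\
D&=\frac{K}{r_1}\Big(\Gamma e^{K/r_1^3}+\frac{\tau}{2r_1}\Big).\label{Ddef}
\end{align}

\noindent\textit{Result 2.---} Assume Eqs.~\eqref{DEC} and~\eqref{upper}. Suppose that $F\geq0$ for $0\leq v\leq\tau$ on all cones up to some $u\leq-r_1$. Then
\begin{align}
\int_0^\tau[m_0(v)-m(u,v)]\,\dd v&\leq D,\label{R2a}\\
M-m(u,\tau)&\leq\sqrt{2DP_{\max}},\label{R2b}
\end{align}
where $P_{\max}$ is the peak input power.

The proof is in Appendix~\ref{AppB}. No cross section or particle mass enters $D$. For $\eta=0$, it is independent of $r_0$ and vanishes as $b\to0$: the loss is limited by the angular spread of the light, however far the fields exceed the Schwinger limit.

\noindent\textit{\textbf{The sufficient power.---}} A pulse that keeps its energy must eventually become trapped. Appendix~\ref{AppC} proves three versions of this.

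\noindent\textit{Result 3.---} Assume Eqs.~\eqref{DEC} and~\eqref{upper}, and that the solution stays smooth away from the centre as long as no sphere is trapped. Then a trapped sphere forms in each of the following cases.

(a) \textit{Steady sources.} For some $\mu>1/16$, and with $r_1=\tau\exp[-5/(4\sqrt\mu-1)]<r_0$,
\begin{equation}\label{R3a}
D+\int_0^\tau[\mu v-m_0(v)]_+\,\dd v\leq r_1^2 ,
\end{equation}
where $[x]_+=\max(x,0)$.

(b) \textit{An explicit pulse.} With $R=2M$, the pulse has $\tau=R/2$, $P_{\max}\leq2$ and $b\leq R/100$. Either $\eta=0$ and $r_0$ is arbitrary, or $\eta\leq10^{-3}$ and $r_0\leq100R$. In this case an apparent horizon encloses more than $81\%$ of the energy.

(c) \textit{Short pulses.} The whole energy arrives within $v\leq\delta M$, and $b^2\leq\delta M^2$, where $\delta>0$ is a constant that depends only on $r_0/M$. Here $\eta=1$ is allowed, which covers all matter obeying the dominant energy condition.

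For $\eta=0$, Eq.~\eqref{R3a} is met by any steady power $\mu$ above
\begin{equation}\label{Pplus}
P_+=\frac{c^5}{16G}\approx2.3\cdot10^{51}\ \text{W},
\end{equation}
provided that the switch-on time and $b$ are small enough. The number $1/16$ is known from radial null dust~\cite{Vaidya}, where it separates naked from hidden singularities~\cite{HWE,Kuroda}. What is new is that collapse above this value survives arbitrary dissipation. The constant is optimal if trapping is to occur before any signal from the focus can arrive (Appendix~\ref{AppC}), although the admissible $b$ and $\eta$ shrink very quickly as $\mu\to1/16$.

Case (b) has moderate tolerances and needs at most $7.3\cdot10^{52}$~W at any radius. This is 31 orders of magnitude below the requirement of~\cite{kugelblitz} at $R=1$~m, and 39 orders below it at $R=10^8$~m. That requirement, and the dominance of dissipation over gravity argued in~\cite{Reply}, are thus specific to the uniform-field model, in which the pairs are expelled and do not gravitate.

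\noindent\textit{\textbf{An intuitive picture.---}} The classical virial theorem~\cite{LL} suggests why both bounds hold, although it is no substitute for the proofs. For an isolated system of energy $M$ in flat spacetime, the moment $I=\int r^2\rho\,\dd^3x$ obeys $\ddot I=2\int(p+2q)\,\dd^3x$. With $\eta=0$, this gives
\begin{equation}
2wM\leq\ddot I\leq2M .
\end{equation}
The first inequality forces the energy to disperse within a few crossing times, so an energy of order $R$ must be delivered in a time of order $R$. The second is saturated by free light, so no interaction can make $I$ larger than it would have been without it. The pairs inherit the inward momentum of the light that made them.

\noindent\textit{\textbf{Validity of the results.---}} The results are exact consequences of their hypotheses, four of which deserve comment.

\noindent\textit{1. Energy conditions.---} They hold for fields and real particles, but we have not derived them for the renormalized stress-energy tensor of quantum electrodynamics, which can violate pointwise conditions. As an estimate, the electron contribution to the trace anomaly~\cite{ACD} has magnitude $(\alpha/3\pi)|\mathbf E^2-\mathbf B^2|$. Every observer sees a field energy density of at least $|\mathbf E^2-\mathbf B^2|/2$, so this corresponds to $\eta\approx\alpha/3\pi\approx8\cdot10^{-4}$, which motivates case (b). Negative-energy effects such as Hawking evaporation are not covered, and $R$ must be well above the Planck length.

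\noindent\textit{2. Symmetry.---} A spherical $T_{\mu\nu}$ describes incoherent light, or many beams averaged over angles. Diffraction then requires wavelengths below $b$. Only the flat spacetime version of Result 1 is free of symmetry assumptions.

\noindent\textit{3. Regularity.---} Since the matter equations are left arbitrary, the existence of a smooth solution is assumed, as in~\cite{AKR,SIY}. No bound on its size or derivatives is assumed.

\noindent\textit{4. Where power is measured.---} $P_-$ refers to the sphere that becomes compact, and counts everything that enters it. A weaker source could reach it only through a cavity or some other compression of the pulse. $P_+$ refers to the initial cone. For radial null dust the two notions of power differ by the factor $1/F$, which is at most $4/3$ on the spheres relevant to Eq.~\eqref{Pminus}.

\noindent\textit{\textbf{Conclusion.---}} Under these hypotheses, an influx of $4.7\cdot10^{50}$~W is necessary to make a black hole from light and its ultrarelativistic products, and a well-focused input above $2.3\cdot10^{51}$~W is sufficient. We have not closed the remaining factor of about five. Kugelblitze are beyond the reach of known light sources at every radius, including those above $10^8$~m. The obstacle is that a power comparable to $c^5/G$ must be delivered, and once it is delivered with a good enough focus, pair creation cannot stop the collapse.

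\onecolumngrid
\appendix
\setcounter{secnumdepth}{1}

\section{Proof of the necessary condition}\label{AppA}

We use a virial multiplier, in the spirit of Morawetz~\cite{Morawetz}. Write $\dd s^2=-N^2F\,\dd t^2+\dd r^2/F+r^2\dd\Omega^2$, with $N(t,R)=1$ and the ball empty at $t=0$. Einstein's equations and $\nabla_\mu T^\mu{}_r=0$ give
\begin{gather}
\partial_rm=4\pi r^2\rho,\qquad \partial_tm=-4\pi r^2NFj,\qquad \partial_r\ln N=\frac{4\pi r(\rho+p)}{F},\label{polar}\\
\partial_t\Big(\frac{r^2j}{F}\Big)+\partial_r(Nr^2p)=N\Big[2rq-\frac{(\rho+p)m}{F}\Big].\label{mom}
\end{gather}
Multiplying Eq.~\eqref{mom} by $4\pi r$ and integrating, we find that $V=\int_0^R4\pi r^3jF^{-1}\dd r$ satisfies
\begin{equation}\label{virial}
\dot V=-4\pi R^3p(t,R)+\int_0^R4\pi r^2N\Big[p+2q-\frac{(\rho+p)m}{r-2m}\Big]\dd r .
\end{equation}

\noindent\textit{1. The bulk term.---} Equation~\eqref{DEC} implies $|j|\leq\rho$ and $|p|\leq\rho$. Let $\gamma=C/(1-C)<w$ and $m_R=m(t,R)$. Since $2m/(r-2m)\leq\gamma$, the bracket in Eq.~\eqref{virial} is at least $(w-\gamma)\rho$. Where $m>0$, Eq.~\eqref{polar} gives $\partial_r\ln N\leq2\partial_rm/(r-2m)\leq\gamma\,\partial_r\ln m$, and hence $N\geq(m/m_R)^\gamma$. The integral is therefore at least
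\begin{equation}
(w-\gamma)\int_0^{m_R}\Big(\frac{m}{m_R}\Big)^\gamma\dd m=km_R,\qquad k=\frac{w-\gamma}{1+\gamma}=w-(1+w)C .
\end{equation}

\noindent\textit{2. A positive functional.---} Let $\Lambda=-(R/2)\ln(1-2m_R/R)$, so that $\dot\Lambda=-4\pi R^2j(t,R)$. At fixed $m$, the function $r^2/(r-2m)$ increases for $r\geq4m$, and $r\geq4m$ holds because $C<1/2$. Thus
\begin{equation}
|V|\leq\int_0^R\frac{r^2\,\partial_rm}{r-2m}\,\dd r\leq\int_0^{m_R}\frac{R^2\,\dd m}{R-2m}=R\Lambda .
\end{equation}
Equation~\eqref{split} gives $-j\leq f_{\rm in}$ and $p-j\leq2f_{\rm in}$. Setting $H=R\Lambda-V$, we obtain
\begin{equation}\label{ODE}
0\leq H\leq2R\Lambda,\qquad \dot H\leq2RP-km_R,\qquad\dot\Lambda\leq P,\qquad H(0)=\Lambda(0)=0 .
\end{equation}

\noindent\textit{3. The bound.---} Let $m_R$ attain its maximum $m_1>0$ over $[0,t]$ at time $t_1$, where $\Lambda=\Lambda_1$. As a function of $\Lambda$, $m_R$ is concave and vanishes at zero. Hence $km_R\geq\sigma\Lambda$ on $[0,t]$, with $\sigma=km_1/\Lambda_1$. It follows that $\dot H\leq2RP-\sigma H/(2R)$, and so $H\leq4R^2P/\sigma$.

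If $y=km_1-2RP$ is not positive, Eq.~\eqref{R1} already holds. Otherwise, $\dot\Lambda\leq P$ gives $t_1\geq\Lambda_1/P\geq y/(\sigma P)$ and
\begin{equation}
-\dot H(t_1-s)\geq\sigma\Lambda(t_1-s)-2RP\geq y-\sigma Ps,\qquad0\leq s\leq y/(\sigma P).
\end{equation}
Over this interval $H$ drops by at least $y^2/(2\sigma P)$, and it cannot drop by more than $4R^2P/\sigma$. Therefore $y\leq2\sqrt2RP$, which proves Eq.~\eqref{R1}.

In flat spacetime without symmetry, take $\Lambda=m_R=\int\rho\,\dd^3x$ and $V=\int\mathbf x\cdot\mathbf j\,\dd^3x$ over the ball. Read $p+2q$ as the sum of the three pressures, and the influx as $\oint f_{\rm in}$. Conservation gives $\dot V=\int(p+2q)\,\dd^3x-R\oint p$, so Eq.~\eqref{ODE} holds with $k=w$, and step 3 is unchanged.

\noindent\textit{4. The slices cover the ball.---} A horizon cannot hide beyond $t=\infty$ while the compactness stays below $C$. Integrating $\partial_r\ln N\leq2\partial_rm/[(1-C)r]$ by parts gives $N\geq[r/(eR)]^\gamma$. Since $\gamma<1$, the time $\int\dd r/(NF)$ that an ingoing ray takes to reach the centre is uniformly bounded. Every event in the ball lies on such a ray, and so has finite $t$.

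\section{Proof of the dissipation bound}\label{AppB}

Write $\dd s^2=-4\kappa\nu\,\dd u\,\dd v+r^2\dd\Omega^2$, with $\nu=-\partial_ur$. We have $\nu>0$ on the initial cone, and Raychaudhuri's equation with Eq.~\eqref{DEC} preserves this along ingoing rays. In terms of the null vectors $n=\nu^{-1}\partial_u$ and $\ell=(2\kappa)^{-1}\partial_v$, for which $n\cdot\ell=-1$, define
\begin{equation}
\cA=4\pi r^2T(\ell,\ell),\qquad\cB=4\pi r^2T(n,n),\qquad\cS=4\pi r^2T(n,\ell)=2\pi r^2(\rho-p),\qquad\cQ=4\pi r^2q .
\end{equation}
Equation~\eqref{DEC} says that $\cA,\cB,\cS\geq0$. Minimizing the energy density over the observers $(s\ell+n/s)/\sqrt2$, $s>0$, gives $4\pi r^2\bar\rho=\cS+\sqrt{\cA\cB}$. Equation~\eqref{upper} then becomes
\begin{equation}\label{trace}
\cQ-\cS\leq\eta\big(\cS+\sqrt{\cA\cB}\big).
\end{equation}
The full dominant energy condition gives $q\leq\bar\rho$, which implies Eq.~\eqref{trace} with $\eta=1$.

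In these variables, the standard double-null Einstein equations~\cite{Hayward} and $\nabla_\mu T^\mu{}_u=0$ read
\begin{gather}
\partial_vr=\kappa F,\qquad\partial_u\ln\kappa=-\frac{\nu\cB}{r},\qquad\partial_v\ln\nu=\frac{2\kappa}{r}\Big(\frac mr-\cS\Big),\label{E1}\\
\partial_um=-\nu\Big(\cS+\frac{F\cB}{2}\Big),\qquad\partial_vm=\kappa(2\cA+F\cS),\label{E2}\\
\partial_v(\nu^2\cB)+2\kappa\nu\,\partial_u\cS=\frac{4\kappa\nu^2\cQ}{r}.\label{E3}
\end{gather}
The boundary values are $\kappa=1/2$ on $u=-r_0$, and $r=|u|$, $\nu=1$, $m=\cB=0$ on $v=0$. In the region of Result 2, where $F\geq0$, Eqs.~\eqref{E1} and~\eqref{E2} give
\begin{equation}\label{apriori}
\kappa\leq\tfrac12,\qquad r_1\leq|u|\leq r\leq|u|+\tfrac v2,\qquad0\leq m\leq m_0(v),\qquad0\leq2\kappa\cA\leq\partial_vm,\qquad\nu\leq\Gamma .
\end{equation}
The last bound follows from $\partial_v\ln\nu\leq2\kappa m/r^2\leq1/(2r_1)$.

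\noindent\textit{1. A balance law.---} Let $X=2\kappa r^2\cS$ and $Y=r^2\nu\cB$. Both are nonnegative and vanish for radially ingoing light. From Eq.~\eqref{E1},
\begin{align}
\partial_uX&=2\kappa r^2\partial_u\cS-4\kappa\nu r\cS-2\kappa\nu r\cB\cS,\\
\partial_vY&=\frac{r^2}{\nu}\partial_v(\nu^2\cB)+\frac{2\kappa(r-3m)}{r^2}Y+2\kappa\nu r\cB\cS .
\end{align}
The terms in $\cB\cS$ cancel in the sum, and Eq.~\eqref{E3} leaves the exact identity
\begin{equation}\label{balance}
\partial_uX+\partial_vY=\frac{2\kappa(r-3m)}{r^2}\,Y+4\kappa\nu r(\cQ-\cS).
\end{equation}
The large ingoing flux $\cA$ can feed $X$ and $Y$ only through a positive trace. For any function $g(v)>0$,
\begin{equation}
4\eta\kappa\nu r\sqrt{\cA\cB}=4\eta\kappa\sqrt{\nu\cA Y}\leq2\kappa\Big(gY+\frac{\eta^2\nu\cA}{g}\Big).
\end{equation}
Together with Eqs.~\eqref{trace} and~\eqref{apriori}, this gives
\begin{equation}\label{ineq}
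\partial_uX+\partial_vY\leq\Big(\frac1{r_1}+g\Big)Y+\frac{2\eta\Gamma}{|u|}X+\frac{\eta^2\Gamma}{g}\,\partial_vm .
\end{equation}

\noindent\textit{2. Integration.---} Choose $W(v)>0$ with $W'/W=-1/r_1-g$. Define the nondecreasing function $\Phi$ by
\begin{equation}\label{Phi}
\Phi(-r_0)=\int_0^\tau WX(-r_0,v)\,\dd v,\qquad\Phi'(u)=\frac{2\eta\Gamma}{|u|}\int_0^\tau WX\,\dd v+\eta^2\Gamma\int_0^\tau\frac Wg\,\partial_vm\,\dd v .
\end{equation}
Multiply Eq.~\eqref{ineq} by $W$ and integrate over $[-r_0,u]\times[0,v]$. Since $Y(u,0)=0$ and $X,Y\geq0$,
\begin{equation}\label{flux}
\int_0^\tau WX(u,v)\,\dd v\leq\Phi(u),\qquad\int_{-r_0}^uY(u',v)\,\dd u'\leq\frac{\Phi(u)}{W(v)} .
\end{equation}
We insert these into $\partial_u\ln\kappa=-Y/r^3$ and $-\partial_um=\nu X/(2\kappa r^2)+FY/(2r^2)$, and use $F\leq1$, to find
\begin{equation}\label{loss}
\frac1{2\kappa}\leq\exp\Big[\frac{\Phi(u)}{r_1^3W(v)}\Big],\qquad m_0(v)-m(u,v)\leq\Gamma\int_{-r_0}^u\frac{X}{2\kappa}\frac{\dd u'}{u'^2}+\frac{\Phi(u)}{2r_1^2W(v)} .
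\end{equation}

\noindent\textit{3. The bound.---} Take $g=1/\tau$ and $W=e^{-v/r_1-v/\tau}$, so that $1\leq1/W\leq e\Gamma^2$. By Eq.~\eqref{bdef}, $\int_0^\tau X(-r_0,v)\,\dd v=Mb^2/2$. Equations~\eqref{Phi} and~\eqref{flux} give $\Phi'\leq2\eta\Gamma\Phi/|u|+\eta^2\Gamma\tau M$, and Gr\"onwall's inequality yields
\begin{equation}
\Phi\leq\Big(\frac{r_0}{r_1}\Big)^{2\eta\Gamma}M\Big(\frac{b^2}{2}+\eta^2\Gamma\tau r_0\Big)=\frac{K}{e\Gamma^2}.
\end{equation}
Hence $\Phi/W\leq K$ and $\int_0^\tau X\,\dd v\leq K$. Integrating the second inequality of Eq.~\eqref{loss} over $v$, with $\int\dd u'/u'^2\leq1/r_1$, proves Eq.~\eqref{R2a}.

Finally, let $L=M-m(u,\tau)$. We have $m(u,v)\leq M-L$ and $m_0(v)\geq M-P_{\max}(\tau-v)$, so the integrand of Eq.~\eqref{R2a} is at least $[L-P_{\max}(\tau-v)]_+$. Since $L\leq M\leq P_{\max}\tau$, its integral is at least $L^2/(2P_{\max})$. This proves Eq.~\eqref{R2b}.

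\section{Proof of the sufficient conditions}\label{AppC}

In each case we suppose that $F\geq0$ on the whole rectangle $[-r_0,-r_1]\times[0,\tau]$ and reach a contradiction. A sphere with $F<0$ has $\partial_ur<0$ and $\partial_vr<0$, so it is trapped. Moreover, Eqs.~\eqref{E1} and~\eqref{E2} imply
\begin{equation}\label{Ray}
\partial_v(F/\nu)=-4\kappa\cA/(\nu r)\leq0 .
\end{equation}
The outgoing rays from a trapped sphere therefore keep shrinking, and the sphere lies inside a black hole.

\noindent\textit{(a) Steady sources.---} On the cone $u=-r_1$, define
\begin{equation}
z(v)=r+r_1-\int_0^v\frac{[\mu v'-m]_+}{r}\,\dd v' .
\end{equation}
By Eqs.~\eqref{R2a} and~\eqref{R3a}, and since $r\geq r_1$, the integral is at most $r_1$. Thus $z\geq r>0$. From $\partial_vr=\kappa F\leq1/2-m/r$ we get
\begin{equation}
z'\leq\frac12-\frac{\mu v}{r}\leq\frac12-\frac{\mu v}{z},\qquad z(0)=2r_1 .
\end{equation}
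The ratio $\zeta=z/v$ then obeys $\zeta(r_1)\leq5/2$ and $v\zeta'\leq1/2-\zeta-\mu/\zeta\leq1/2-2\sqrt\mu$. It follows that
\begin{equation}
\zeta(\tau)\leq\frac52-\frac{4\sqrt\mu-1}{2}\ln\frac{\tau}{r_1}=0,
\end{equation}
which contradicts $z>0$.

To see that the constant is optimal, take $\mu\leq1/16$ and the null dust solution $m=\mu v$, $\kappa=1/2$, which has $b=\eta=0$. The line $r=(1+\sqrt{1-16\mu})\,v/4$ is an outgoing ray with $r>2m$. Every cone with $u<0$ lies outside it, so none of them contains a trapped sphere.

\noindent\textit{(b) An explicit pulse.---} Set $M=\tau=r_1=1$, so that $\Gamma=\sqrt e$ and $b\leq0.02$. For $\eta\leq10^{-3}$ and $r_0\leq200$,
\begin{equation}
K\leq7.39\times1.018\times(2+3.3)\cdot10^{-4}<0.004,\qquad D<0.0087,\qquad\sqrt{2DP_{\max}}<0.19 .
\end{equation}
The same bounds hold for $\eta=0$ and any $r_0$. Equation~\eqref{R2b} gives $2m(-1,1)>1.62$, whereas Eq.~\eqref{apriori} gives $r(-1,1)\leq3/2$. This contradicts $F\geq0$. Let $u_*$ be the first cone on which $F$ vanishes. By Eq.~\eqref{Ray}, $F(u_*,\tau)=0$. Result 2 applies up to $u_*$, so this marginally trapped sphere has $m>0.81M$.

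\noindent\textit{(c) Short pulses.---} Again set $M=\tau=r_1=1$, now with $\eta=1$, $\delta\leq1$ and $m_0(v)=1$ for $v\geq\delta$. In step 2 of Appendix~\ref{AppB}, choose
\begin{equation}
g=\frac1{2(v+\delta)},\qquad W=\frac{e^{-v}}{\sqrt{v+\delta}},\qquad\text{and define}\qquad\Delta(u)=\int_0^1\frac{1-m(u,v)}{\sqrt{v+\delta}}\,\dd v .
\end{equation}
Initially, $\Phi\leq b^2/(2\sqrt\delta)\leq\sqrt\delta/2$ and $\Delta\leq\sqrt\delta$. An integration by parts gives
\begin{equation}
\int_0^1\frac Wg\,\partial_vm\,\dd v\leq2\int_0^1\sqrt{v+\delta}\;\partial_vm\,\dd v\leq2\sqrt\delta+\Delta ,
\end{equation}
so that $\Phi'\leq\Gamma(2\Phi+2\sqrt\delta+\Delta)$. As long as $\Phi\leq1$, we have $\Phi/W\leq e\sqrt2<4$. Equations~\eqref{flux} and~\eqref{loss} then give $1/(2\kappa)\leq e^4$ and
\begin{equation}\label{Delta}
\Delta\leq\sqrt\delta+\big(\Gamma e^5+e/2\big)\Phi .
\end{equation}
Thus $\Phi'\leq c_0(\Phi+\sqrt\delta)$ for a numerical constant $c_0$, and $\Phi\leq2e^{c_0r_0}\sqrt\delta$. For small enough $\delta$, depending only on $r_0$, this stays below $1$, so by continuity the estimates hold up to $u=-1$. Because $m$ increases with $v$, we have $1-m(-1,1)\leq\sqrt2\,\Delta(-1)$. By Eq.~\eqref{Delta}, this is less than $1/4$ after reducing $\delta$ if necessary. Then $2m(-1,1)>3/2\geq r(-1,1)$, which contradicts $F\geq0$.

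\twocolumngrid

\end{document}
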